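\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Matching measure in continuous time]{Matching measure in continuous time and the density of Lee--Yang zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ab\'ert, Csikv\'ari and Hubai conjectured that the matching measure of $\Z^d$, the limiting distribution of the zeros of the monomer-dimer partition function, is absolutely continuous. We prove the corresponding statement, in every dimension, when one lattice direction is replaced by continuous time. The measure is then equivalent to Lebesgue measure on a half-line. The conjecture for the fully discrete lattice remains open.

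The same method shows that the ground state Lee--Yang zeros of the transverse field Ising model and of the XYZ ferromagnets have a density. This holds in every dimension and for all values of the couplings, including the disordered phase.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether the zeros of a partition function have a density in the thermodynamic limit. For the monomer-dimer model on a vertex transitive lattice, their limiting distribution is the \emph{matching measure}. Ab\'ert, Csikv\'ari and Hubai \cite{ACH} identified it with the spectral measure of the tree of self-avoiding walks, and conjectured that on $\Z^d$ it is absolutely continuous. We answer the question for models in which one direction is continuous.

Let $d\ge2$ and write $\Z^d=\Z^{d-1}\times\Z$. Call the edges in the last direction \emph{vertical} and the others \emph{horizontal}. Give weight $1$ to a vertical dimer and weight $w$ to a horizontal one, and let $\rho_w$ be the resulting matching measure. Thus $\rho_1$ is the matching measure of $\Z^d$, and $\rho_0$ is the arcsine law on $[-2,2]$.

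To make the vertical direction continuous, we take the usual Hamiltonian limit \cite{FS}. At distance $\delta^2$ from the spectral edge $2$, a vertical line has correlation length of order $1/\delta$. The choice $w=\delta^3$ keeps the interaction between neighbouring lines of order one over this length.

\begin{Def}
For $\delta>0$ and a Borel set $E\subseteq\R$ let
\[
\nu_\delta(E)=\delta^{-1}\rho_{\delta^3}(2+\delta^2E).
\]
The \emph{matching measure of} $\Z^{d-1}\times\R$ is the vague limit $\nu$ of $\nu_\delta$ as $\delta\to0$.
\end{Def}

\begin{Th}\label{limit}
The limit $\nu$ exists. It is a nonzero measure supported in $(-\infty,d+1]$.
\end{Th}

The limit is an interacting $d$-dimensional model, with no small parameter left in it. Its Hamiltonian is given in \eqref{ham}. Our first main result is the conjecture of \cite{ACH} for this model, together with a lower bound on the density.

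\begin{Th}\label{main}
For every $d\ge2$, the measure $\nu$ is absolutely continuous, and its support is a half-line $(-\infty,\lambda_c]$. Near every point $x<\lambda_c$ its density $\varphi$ belongs to $L^p$ for some $p>1$. Moreover,
\[
\varphi(x)\ \ge\ \frac27\cdot\frac{\nu((x,\infty))}{2d+2-x}\ >\ 0
\qquad\text{for almost every }x<\lambda_c .
\]
\end{Th}

The question goes back to Lee and Yang \cite{LY}, who described the Ising model in terms of a density of zeros. The Yang--Lee edge exponent of Kortman and Griffiths \cite{KG} and Fisher \cite{Fis} is defined through this density, and it is often estimated from monomer-dimer series \cite{BP}. At very low temperature the density can be constructed by Pirogov--Sinai theory \cite{BBCKK}. Its existence is not automatic: for finite Cayley trees the limiting measure is not absolutely continuous \cite{CHJR}. For matchings, the measure of $\Z^d$ has no atoms \cite{ACH}, and Bencs and M\'esz\'aros \cite{BM} proved the same for all infinite connected vertex transitive graphs. We know of no published proof that the zeros have a density in the disordered phase of a Euclidean model that is not exactly solvable.
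\bigskip

Our second main result supplies one for the standard quantum ferromagnets. Let $d\ge1$, let $\Lambda=(\Z/n\Z)^d$, and put
\begin{equation}\label{xyz}
H=-\sum_{uv\in E(\Lambda)}\bigl(J\sigma^z_u\sigma^z_v+J_1\sigma^x_u\sigma^x_v+J_2\sigma^y_u\sigma^y_v\bigr)-\Gamma\sum_u\sigma^x_u-h\sum_u\sigma^z_u .
\end{equation}
Here $\sigma^x,\sigma^y,\sigma^z$ are the Pauli matrices, the couplings $J,J_1,J_2,\Gamma$ are real, and $|J_1|,|J_2|\le J$. By the theorem of Asano \cite{As} and Suzuki and Fisher \cite{SF}, all zeros of $Z(h)=\tr e^{-\beta H}$ are imaginary. Let
\[
\omega_{n,\beta}=\frac1{\beta|\Lambda|}\sum_{\theta:\,Z(i\theta)=0}\delta_\theta ,
\]
where the zeros are counted with multiplicity.

\begin{Th}\label{quantum}
For every $d\ge1$ and all couplings as above, $\omega_{n,\beta}$ converges vaguely, as $n,\beta\to\infty$, to an absolutely continuous measure $\omega$. Let $\theta_c$ be the distance from $0$ to the support of $\omega$. Near every point other than $\pm\theta_c$, the density of $\omega$ belongs to $L^p$ for some $p>1$.
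\end{Th}

The case $J_1=J_2=0$ is the transverse field Ising model, or equivalently the classical Ising model on $\Z^d\times\R$. The theorem covers its ordered, critical and disordered regimes.

Both results have the same mechanism. Let $\Phi$ be the free energy, regarded as a function on the upper half-plane. A Lee--Yang theorem says that $\Phi'$ takes values in a half-plane. In continuous time, $\Phi$ is itself the expectation of a local observable, and we deduce that $\Phi/\Phi'$ also takes values in a half-plane. Beyond the edge, $\Phi$ is not real, so these two conditions confine $\Phi'$ to a sector of angle less than $\pi$. This excludes a singular part.

The last step is a classical fact about Hardy spaces \cite{Dur}. Half-plane constraints were used to exclude singular continuous parts of free convolutions by Belinschi \cite{Bel}, and the motion of Lee--Yang zeros under a change of couplings was studied by Nishimori and Griffiths \cite{NG}. The new ingredient here is the inequality for $\Phi/\Phi'$.

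We stress that we do not prove the conjecture of \cite{ACH} for $\rho_1$ itself. Absolute continuity does not pass from $\nu$ back to $\nu_\delta$. Remark~\ref{missing} explains what is missing on the discrete lattice.
\bigskip

Section~\ref{measure} collects the facts we need about weighted matching measures. In Section~\ref{function} we construct the free energy in continuous time and prove Theorem~\ref{limit}. Section~\ref{density} contains the criterion for absolute continuity and the proof of Theorem~\ref{main}. Theorem~\ref{quantum} is proved in Section~\ref{spins}.

\section{Matching measure}\label{measure}

\subsection{Notations}

The two models will be treated in parallel, according to the following dictionary.
\medskip
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & Monomer-dimer model & Quantum ferromagnet\\\hline
variable in the upper half-plane & $\lambda$ & $z=ih$\\\hline
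free energy $\Phi$ & $F(\lambda)$ & $f(h)+\text{constant}$\\\hline
distribution of zeros & $\nu$ & $\omega$\\\hline
\end{tabular}
\end{center}
\medskip

Let $\HH$ be the open upper half-plane. The \emph{Stieltjes transform} of a measure $\rho$ is $\int(z-x)^{-1}d\rho(x)$. For a nonzero positive measure, it has negative imaginary part on $\HH$.

Until Section~\ref{spins} we fix $d\ge2$ and put $K=d+1$. We call a graph \emph{admissible} if its edges are divided into vertical and horizontal ones, with at most $2$ vertical and at most $2(d-1)$ horizontal edges at each vertex. Vertical edges have weight $w_e=1$ and horizontal edges have weight $w_e=w$.

\subsection{Matching measure and tree of self-avoiding walks}

The \emph{matching polynomial} of a finite admissible graph $G$ is
\[
\mu(G,x)=\sum_{M}(-1)^{|M|}\Bigl(\prod_{e\in M}w_e\Bigr)x^{|G|-2|M|},
\]
where $M$ runs over the matchings of $G$. It satisfies
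\begin{equation}\label{rec}
\mu(G,x)=x\,\mu(G-v,x)-\sum_{u\sim v}w_{uv}\,\mu(G-v-u,x).
\end{equation}

For a finite or infinite admissible graph $G$, let $T_v(G)$ be the tree of self-avoiding walks starting at $v$, in which each walk is joined to its one-step extensions. Every edge of this tree inherits the type of the added step, so the tree is admissible. Its weighted adjacency operator is
\[
A=A_1+\sqrt w\,A_2,
\]
where $A_1$ and $A_2$ are the adjacency operators of the vertical and horizontal edges. Let $\chi_v$ be the indicator of the root. We use the following standard facts, whose proofs are the same with and without weights.

\begin{Th}[Heilmann and Lieb \cite{HL}, Godsil \cite{God}]\label{godsil}
If $G$ is finite, then $\mu(G,x)$ has only real roots, $\mu'(G,x)=\sum_v\mu(G-v,x)$, and
\[
\frac{\mu(G-v,x)}{\mu(G,x)}=\bigl\langle(x-A)^{-1}\chi_v,\chi_v\bigr\rangle .
\]
The matching polynomial of a finite tree is the characteristic polynomial of its weighted adjacency operator.
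\end{Th}

The measure $\rho_w$ is the spectral measure of $T_v(\Z^d)$ at its root. By Theorem~\ref{godsil}, the $k$-th moment of the root distribution of $\mu(G,x)$ is the average over $v$ of $\langle A^k\chi_v,\chi_v\rangle$, and this quantity depends only on a bounded neighbourhood of $v$. Hence the root distributions of growing boxes and tori converge weakly to $\rho_w$, as in \cite{ACFK,ACH}. In the same way, for a fixed torus $B$, the root distributions of $B\times C_\ell$ converge to the matching measure of $B\times\Z$, where $C_\ell$ is the cycle of length $\ell$.

\begin{Lemma}\label{radius}
Let $0<w\le1/8$ and $x_w=2+Kw^{2/3}$.

\noindent(a) If $G$ is finite and admissible and $x\ge x_w$, then $\mu(G,x)>0$. If $v$ meets at most one vertical edge, then $\mu(G,x)\ge\mu(G-v,x)$.

\noindent(b) On $T_v(G)$ we have $\|A_1+\sqrt w\,A_2\|\le x_w$, for every admissible $G$.
\end{Lemma}

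\begin{proof}
Put $\kappa=w^{1/3}\le1/2$, $a=1-\kappa$ and $b=1/(2\kappa)$. Then $2(d-1)wb=(d-1)\kappa^2$ and $a+1/a\le2+2\kappa^2$. Therefore
\[
\frac1a+a+2(d-1)wb\le x_w,\qquad \frac1b+2a+2(d-1)wb\le x_w .
\]
We claim that $\mu(G,x)>0$, that $\mu(G-v,x)/\mu(G,x)\le b$ for all $v$, and that this ratio is at most $a$ if $v$ meets at most one vertical edge. A vertical neighbour of $v$ meets at most one vertical edge of $G-v$. So the claim follows by induction on $|G|$ from \eqref{rec} and the two displayed inequalities. This proves (a).

Applying (a) to the finite subtrees of $T_v(G)$, whose spectra are symmetric about $0$, gives (b).
\end{proof}

For $x>x_w$ let
\[
\gamma_w(x)=\int\log(x-y)\,d\rho_w(y).
\]
Fix a horizontal edge $uv$ of $\Z^d$. Let $q_w$ be the Stieltjes transform of the spectral measure of $T_v(\Z^d-u)$ at its root.

\begin{Prop}\label{gamma}
Let $0<w<1/8$ and $x>x_w$.

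\noindent(a) We have
\[
\gamma_w(x)=\operatorname{arcosh}(x/2)-\sum_{j\ge1}c_j(x)w^j
\]
with $c_j(x)\ge0$. The coefficient $c_j(x)$ does not change if $\Z^d$ is replaced by $(\Z/n\Z)^{d-1}\times\Z$ with $n\ge j+3$.

\noindent(b) We have $\gamma_w(x)\ge0$.

\noindent(c) We have $\partial_w\gamma_w(x)=-(d-1)\,\gamma_w'(x)\,q_w(x)$.
\end{Prop}

\begin{proof}
(a) Expand
\[
\gamma_w(x)=\log x-\sum_{k\ge1}\frac1{kx^{k}}\int y^k\,d\rho_w(y).
\]
The $k$-th moment counts the closed walks of length $k$ in the tree, and a walk with $2j$ horizontal steps has weight $w^j$. The terms with $j=0$, together with $\log x$, give the logarithmic potential of the arcsine law. A closed walk with $2j$ horizontal steps visits only self-avoiding walks with at most $j$ horizontal edges. These are the same in the two lattices.
\medskip

\noindent(b) Remove the vertices of a box one at a time, from the bottom layer upwards. Each vertex meets at most one vertical edge when it is removed. By Lemma~\ref{radius}(a), the matching polynomial of the box is at least $1$ at $x$. Now let the box grow.
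\medskip

\noindent(c) The torus $G=(\Z/n\Z)^d$ has $(d-1)|G|$ horizontal edges, and they are equivalent under its type-preserving automorphisms. Hence
\[
\frac1{|G|}\,\partial_w\log\mu(G,x)=-(d-1)\,\frac{\mu(G-u,x)}{\mu(G,x)}\cdot\frac{\mu(G-u-v,x)}{\mu(G-u,x)} .
\]
Expand both sides in powers of $1/x$ using Theorem~\ref{godsil}. Each coefficient is independent of $n$ once $n$ is large, so (c) holds as an identity of power series. These series converge for $x>x_w$.
\end{proof}

\section{The function $F(\lambda,t)$}\label{function}

For $t>0$, $\lambda>Kt^{2/3}$ and small $\delta>0$, define
\[
F_\delta(\lambda,t)=\delta^{-1}\gamma_{\delta^3t}(2+\delta^2\lambda).
\]
By Proposition~\ref{gamma} and the inequality $\cosh y\ge1+y^2/2$,
\begin{equation}\label{bounds}
0\le F_\delta(\lambda,t)\le\delta^{-1}\operatorname{arcosh}(1+\delta^2\lambda/2)\le\sqrt\lambda .
\end{equation}

\begin{Prop}\label{F}
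For $\lambda>Kt^{2/3}$ the limit $F(\lambda,t)=\lim_{\delta\to0}F_\delta(\lambda,t)$ exists, and it is a convergent power series in $t$ with constant term $\sqrt\lambda$. Moreover, $\partial_tF_\delta\to\partial_tF$, and
\begin{equation}\label{scaling}
F(s^2\lambda,s^3t)=sF(\lambda,t)\qquad(s>0).
\end{equation}
\end{Prop}

\begin{proof}
Fix $\lambda>0$. By Proposition~\ref{gamma}(a),
\[
F_\delta(\lambda,t)=\delta^{-1}\operatorname{arcosh}(1+\delta^2\lambda/2)-\sum_{j\ge1}c_{j,\delta}\,t^j,\qquad c_{j,\delta}\ge0 .
\]
The first term tends to $\sqrt\lambda$. If $t_1>0$ and $Kt_1^{2/3}<\lambda$, then \eqref{bounds} gives $c_{j,\delta}\le\sqrt\lambda\,t_1^{-j}$ for all $j$ and all small $\delta$. So, for the convergence statements, it is enough to prove that each $c_{j,\delta}$ converges. For this we may replace $\Z^{d-1}$ by a fixed large torus $B$.

We use a transfer matrix in the vertical direction, as in \cite{Lieb}. With monomer weights $x_1,\dots,x_\ell$, the matching polynomial of $C_\ell$ is the trace of the product of the matrices $\left(\begin{smallmatrix}x_i&-1\\1&0\end{smallmatrix}\right)$. Such a matrix sends $(y_i,y_{i-1})$ to $(y_{i+1},y_i)$, where $y_{i+1}=x_iy_i-y_{i-1}$. Write $x_i=2+\delta^2\lambda_i$, and use the coordinates $y_{i-1}$ and $(y_i-y_{i-1})/\delta$. The matrix becomes
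\[
(1+\delta\lambda_i\sigma^-)(1+\delta\sigma^+),\qquad
\sigma^-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\sigma^+=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
Since $(\sigma^-)^2=0$, differentiating it in $x_i$ amounts to multiplying it on the left by $\sigma^-/\delta$.

The horizontal dimers are inserted by applying $1-w\,\partial_{x_u}\partial_{x_v}$ for each horizontal edge $uv$. With $w=\delta^3t$ we obtain $\mu(B\times C_\ell,2+\delta^2\lambda)=\tr T_\delta^{\,\ell}$, where
\[
T_\delta=\prod_{uv\in E(B)}(1-\delta t\,\sigma^-_u\sigma^-_v)\prod_{u\in B}(1+\delta\lambda\sigma^-_u)(1+\delta\sigma^+_u)
\]
acts on $(\C^2)^{\otimes B}$. As $\delta\to0$, the matrix $(T_\delta-1)/\delta$ converges, locally uniformly in $t\in\C$, to
\begin{equation}\label{ham}
\mathcal H=\sum_{u\in B}(\sigma^+_u+\lambda\sigma^-_u)-t\sum_{uv\in E(B)}\sigma^-_u\sigma^-_v .
\end{equation}

At $t=0$, the number $|B|\sqrt\lambda$ is a simple eigenvalue of $\mathcal H$. Hence there is a disc around $t=0$, independent of small $\delta$, on which $(T_\delta-1)/\delta$ has a simple eigenvalue $e_\delta(t)$ near $|B|\sqrt\lambda$. This eigenvalue is holomorphic in $t$ and converges uniformly as $\delta\to0$.

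For $t=0$, the matrix $T_\delta$ is a tensor power of a matrix with eigenvalues $r>1$ and $1/r$. So $1+\delta e_\delta(0)=r^{|B|}$ is its strictly dominant eigenvalue. For fixed $\delta$, the eigenvalue $1+\delta e_\delta(t)$ stays dominant for small $t\ge0$. Letting $\ell\to\infty$, we see that for such $t$ the function $F_\delta$ of the lattice $B\times\Z$ equals
\[
\frac1{\delta|B|}\log\bigl(1+\delta e_\delta(t)\bigr).
\]
This expression converges uniformly on the disc. Therefore its Taylor coefficients converge, as required.

Finally, $F_\delta(s^2\lambda,s^3t)=sF_{s\delta}(\lambda,t)$ by definition. Letting $\delta\to0$ gives \eqref{scaling}.
\end{proof}

From now on we write $F_\delta(\lambda)=F_\delta(\lambda,1)$ and $F(\lambda)=F(\lambda,1)$ for $\lambda>K$. By \eqref{scaling}, $F(\lambda)=\sqrt\lambda\,F(1,\lambda^{-3/2})$. Thus $F$ is smooth, and $F(\lambda)\sim\sqrt\lambda$ as $\lambda\to\infty$.

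\begin{proof}[Proof of Theorem~\ref{limit}]
Let $\delta<1/2$. By Lemma~\ref{radius}, the measure $\nu_\delta$ is supported in $(-\infty,K]$. Its Stieltjes transform is $F_\delta'$. The functions $F_\delta$ are concave and converge to the smooth function $F$, so $F_\delta'\to F'$ on $(K,\infty)$.

For $\lambda>2K$, concavity and \eqref{bounds} give
\[
F_\delta'(\lambda)\le\frac{F_\delta(\lambda)-F_\delta(\lambda/2)}{\lambda/2}\le\frac2{\sqrt\lambda},
\]
and hence
\[
\nu_\delta([-\lambda,K])\le2\lambda F'_\delta(\lambda)\le4\sqrt\lambda .
\]
So the family $(\nu_\delta)$ is vaguely precompact, and the tails of its Stieltjes integrals are uniformly small. Every limit point therefore has Stieltjes transform $F'$ on $(K,\infty)$. This determines the limit uniquely. It is nonzero because $F$ is not constant.
\end{proof}

Consequently $F$ extends holomorphically to $\C\setminus(-\infty,K]$. On $\HH$ it satisfies
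\begin{equation}\label{imF}
F'(\lambda)=\int\frac{d\nu(x)}{\lambda-x},\qquad
\im F(\lambda)=\int\arg(\lambda-x)\,d\nu(x).
\end{equation}
The next proposition is the point of passing to continuous time.

\begin{Prop}\label{virial}
We have $\im\bigl(F(\lambda)/F'(\lambda)\bigr)\ge2\im\lambda$ for all $\lambda\in\HH$.
\end{Prop}

\begin{proof}
Differentiating \eqref{scaling} at $s=1$ gives
\begin{equation}\label{euler}
F=2\lambda F'+3\,\partial_tF\qquad(t=1,\ \lambda>K).
\end{equation}
Let $Q_\delta(\lambda)=\delta\,q_{\delta^3}(2+\delta^2\lambda)$. This is the Stieltjes transform of a positive measure on $(-\infty,K]$. Proposition~\ref{gamma}(c) becomes
\[
\partial_tF_\delta=-(d-1)F_\delta'\,Q_\delta\qquad(t=1,\ \lambda>K).
\]
Since $\partial_tF_\delta\to\partial_tF$ and $F_\delta'\to F'>0$, the functions $Q_\delta$ converge on $(K,\infty)$.

On a compact subset of $\C\setminus(-\infty,K]$, we have $|Q_\delta|\le C\,Q_\delta(K+1)$ with $C$ independent of $\delta$. By Vitali's theorem, $Q_\delta$ converges on the whole slit plane to a holomorphic function $Q$, and $\im Q\le0$ on $\HH$. Now \eqref{euler} reads
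\[
F/F'=2\lambda-3(d-1)Q .
\]
This identity holds on $(K,\infty)$, and so it holds on $\HH$.
\end{proof}

\section{Density function of matching measures}\label{density}

Let $\Phi$ be holomorphic on $\HH$ with $\im\Phi'<0$. By the Herglotz representation, the measures $-\pi^{-1}\im\Phi'(x+i\eta)\,dx$ converge vaguely as $\eta\downarrow0$. We call the limit the \emph{measure of} $\Phi'$. Its mass at a point $x$ is $\lim_{\eta\downarrow0}i\eta\,\Phi'(x+i\eta)$.

\begin{Lemma}\label{sector}
Suppose that $\im\Phi'<0$ and $\im(\Phi/\Phi')\ge0$ on $\HH$.

\noindent(a) The measure of $\Phi'$ has no atoms.

\noindent(b) Let $x_0\in\R$, and suppose that $\im\Phi\ge c>0$ at all points of $\HH$ close to $x_0$. Then, near $x_0$, the measure of $\Phi'$ is absolutely continuous, with a density in $L^p$ for some $p>1$.
\end{Lemma}

\begin{proof}
(a) Suppose that there is an atom of mass $a>0$ at $x$. As $\eta\downarrow0$ we have $\Phi'(x+i\eta)\sim a/(i\eta)$, and integration gives $\Phi(x+i\eta)\sim a\log\eta$. Then $\Phi/\Phi'\sim i\eta\log\eta$, so its imaginary part is negative for small $\eta$. This is a contradiction.
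\medskip

\noindent(b) Let $U$ be an upper half-disc with centre $x_0$ and radius $2r$ on which $\im\Phi\ge c$. Since
\[
\partial_\eta\re\Phi(x+i\eta)=-\im\Phi'(x+i\eta)>0,
\]
the function $\re\Phi$ is bounded above on $U$. So there is $\alpha>0$ such that $\alpha\le\arg\Phi<\pi$ on $U$.

We also have $-\pi<\arg\Phi'<0$. Hence $\arg\Phi-\arg\Phi'$ lies in $(0,2\pi)$, and the hypothesis on $\Phi/\Phi'$ forces it to be at most $\pi$. It follows that
\[
\alpha-\pi\le\arg\Phi'<0\qquad\text{on }U.
\]
Choose $1<p<\pi/(\pi-\alpha)$. The harmonic function
\[
u=\re\bigl(e^{i(\pi-\alpha)/2}\Phi'\bigr)^p
\]
satisfies $u\ge c_1|\Phi'|^p$ on $U$, where $c_1=\cos(p(\pi-\alpha)/2)>0$.

Let $V$ be the concentric upper half-disc of radius $r$, let $z_0=x_0+ir/2$, and let $I=[x_0-r/2,x_0+r/2]$. On $I$, the harmonic measure of $V$ seen from $z_0$ is at least $c_2\,dx$ for some $c_2>0$. For $0<\eta<r/2$, the closure of $V+i\eta$ lies in $U$. Therefore
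\[
c_1c_2\int_I|\Phi'(x+i\eta)|^p\,dx\le u(z_0+i\eta).
\]
The right side stays bounded as $\eta\downarrow0$. Thus the functions $\im\Phi'(\cdot+i\eta)$ are bounded in $L^p(I)$, and their weak limit is given by an $L^p$ function.
\end{proof}

For the lower bound in Theorem~\ref{main}, we need to know that the roots cannot move too fast.

\begin{Lemma}\label{speed}
Let $G=(\Z/n\Z)^d$ with $n\ge3$, and let $w=\delta^3$. Write the roots of $\mu(G,x)$ in decreasing order as $2+\delta^2y_j(\delta)$. For every $j$, the function $\delta^{7/2}(2K-y_j(\delta))$ is nondecreasing on $(0,1/4]$.
\end{Lemma}

\begin{proof}
Put $s=\sqrt w$, and let $\theta(s)$ be the $j$-th root. By transitivity and Theorem~\ref{godsil},
\[
\frac{\mu'(G,x)}{|G|\,\mu(G,x)}=\bigl\langle(x-A_1-sA_2)^{-1}\chi_v,\chi_v\bigr\rangle .
\]
So $\theta(s)$ is an eigenvalue of the finite symmetric matrix $A_1+sA_2$.

By Rellich's theorem \cite[Section II.6]{Kato}, the eigenvalues and the unit eigenvectors of this matrix can be chosen analytic in $s$. Two distinct analytic branches meet only finitely often on a compact interval, and $\theta$ is continuous. Hence $\theta$ coincides piecewise with such branches. If $\psi$ is the unit eigenvector of the branch, then Lemma~\ref{radius}(b), applied with weight $4w$, gives
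\[
s\,\theta'(s)=\langle sA_2\psi,\psi\rangle=\langle(A_1+2sA_2)\psi,\psi\rangle-\theta
\le2+K(4w)^{2/3}-\theta\le\delta^2(3K-y_j).
\]
Since $s=\delta^{3/2}$, the left side equals $\frac23\delta^2(2y_j+\delta y_j')$. Therefore
\[
\delta y_j'\le\tfrac92K-\tfrac72y_j\le\tfrac72(2K-y_j),
\]
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\lambda_c$ be the largest point of the support of $\nu$, and let $N(x)=\nu((x,\infty))$. By \eqref{imF} and Proposition~\ref{virial}, Lemma~\ref{sector} applies to $\Phi=F$. In particular, $\nu$ has no atoms. By \eqref{imF} again,
\[
\im F(x+i\eta)\ge\tfrac\pi2N(x).
\]
The right side is bounded away from zero near every $x_0<\lambda_c$. So $\nu$ has an $L^p$ density near each such point. As $\nu(\{\lambda_c\})=0$, the measure $\nu$ is absolutely continuous.

For the lower bound, fix $x<\lambda_c$ and $r>1$, and put
\[
x_r=2K-r^{7/2}(2K-x).
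\]
If $r\delta\le1/4$, Lemma~\ref{speed} shows that $y_j(r\delta)>x$ implies $y_j(\delta)>x_r$. Counting these roots and letting $n\to\infty$, we obtain
\[
r\,\nu_{r\delta}((x,\infty))\le\nu_\delta([x_r,\infty)).
\]
Letting $\delta\to0$ gives $rN(x)\le N(x_r)$, with equality at $r=1$. For almost every $x$ we have $N'(x)=-\varphi(x)$. At such a point we may differentiate at $r=1$, and we get
\[
N(x)\le\tfrac72(2K-x)\,\varphi(x).
\]
This is the stated bound. It also shows that the support of $\nu$ is all of $(-\infty,\lambda_c]$.
\end{proof}

\begin{Rem}\label{missing}
The discrete lattice also has a scaling identity, obtained by multiplying $x$ by $s$ and all dimer weights by $s^2$. This only adds $\log s$ to the free energy. The resulting analogue of \eqref{euler} has the constant $1$ on its left side, and it gives no second half-plane. In continuous time one can stretch the vertical direction, which multiplies the free energy by $s$. On the lattice this would mean inserting a whole layer, and we do not know how to compare that with a local change.
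\end{Rem}

\section{Density function for quantum ferromagnets}\label{spins}

We now verify the hypotheses of Lemma~\ref{sector} for the Hamiltonian \eqref{xyz}, with $d\ge1$ and $n\ge3$.

Let $\mathcal S$ be the class of complex polynomials, of degree at most one in each variable, that either vanish identically or have no zero in the open unit polydisc. This class is closed under products in disjoint sets of variables. By Hurwitz's theorem, it is closed under limits and under setting a variable equal to $1$. It is also closed under the \emph{Asano contraction} \cite{As}
\[
a+bz+cz'+ezz'\ \longmapsto\ a+ez ,
\]
where $a,b,c,e$ may depend on the other variables. Indeed, if $a+(b+c)z+ez^2$ has no zero in the open unit disc, then $a\ne0$ and $|e|\le|a|$.

Label the eigenvectors of $\sigma^z$ with eigenvalues $1$ and $-1$ by $0$ and $1$. To an operator $O$ on finitely many spins we attach the polynomial
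\[
\sum_{\xi,\xi'}O_{\xi\xi'}\prod_uz_u^{\xi_u}(z_u')^{\xi_u'},
\]
and we write $O\in\mathcal S$ if this polynomial belongs to $\mathcal S$. Operator products and partial traces are obtained by contracting pairs of variables and setting the new variables equal to $1$. So they preserve $\mathcal S$, as do tensor products.

The first lemma is due to Asano \cite{As} and Suzuki and Fisher \cite{SF}. We include a proof because we need the statement for the operator and not only for its trace. The reflection argument in it is the one used in \cite{Rue}.

\begin{Lemma}\label{SF}
If $\re h>0$, then $e^{-\beta H}\in\mathcal S$ and $Z(h)\ne0$.
\end{Lemma}

\begin{proof}
Let $P(z_1,\dots,z_k)$ be real and of degree at most one in each variable. Suppose that its constant term is at least the sum of the absolute values of its other coefficients. Put $P^*=z_1\cdots z_kP(1/z_1,\dots,1/z_k)$. We claim that
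\begin{equation}\label{reflect}
P+z_0P^*\in\mathcal S .
\end{equation}
By taking limits, we may assume that the inequality on the coefficients is strict. Then $P$ has no zero in the closed polydisc, and $|P^*|=|P|$ on the torus. The maximum principle gives $|P^*|\le|P|$ in the polydisc, and \eqref{reflect} follows.

Let $\tau>0$. The identity operator and $e^{\tau h\sigma^z}$ clearly belong to $\mathcal S$. The polynomial of $e^{\tau\Gamma\sigma^x}$ has the form \eqref{reflect} with $P=\cosh(\tau\Gamma)+\sinh(\tau\Gamma)z'$. The polynomial of
\[
\exp\tau\bigl(J\sigma^z_u\sigma^z_v+J_1\sigma^x_u\sigma^x_v+J_2\sigma^y_u\sigma^y_v\bigr)
\]
has the form \eqref{reflect} with $z_0=z_u$ and
\[
P=e^{\tau J}\bigl(\cosh(\tau J_-)+\sinh(\tau J_-)z_u'z_v'\bigr)
+e^{-\tau J}\bigl(\cosh(\tau J_+)z_vz_v'+\sinh(\tau J_+)z_vz_u'\bigr),
\]
where $J_\pm=J_1\pm J_2$. The condition on the coefficients says that $J-|J_-|\ge-J+|J_+|$. This holds because $|J_+|+|J_-|=2\max(|J_1|,|J_2|)$. The Lie product formula now gives $e^{-\beta H}\in\mathcal S$.

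Each approximant in the product formula can be written as $Oe^{\tau h\sum_u\sigma^z_u}$, with $O\in\mathcal S$ invertible. Up to a nonzero factor, its trace is the polynomial of $O$ contracted in all pairs $z_u,z_u'$ and evaluated at $e^{-2\tau h}$. This point lies in the open unit disc, so the trace is nonzero. Since $Z(h)>0$ for real $h$, Hurwitz's theorem shows that $Z(h)\ne0$ for $\re h>0$.
\end{proof}

\begin{Lemma}\label{two}
If $a+bz+cz'+ezz'\in\mathcal S$, with $a,b,c,e\in\C$, then for both signs
\[
\re\Bigl[\bigl(a+e\pm(b+c)\bigr)\overline{(a-e)}\Bigr]\ge0 .
\]
\end{Lemma}

\begin{proof}
We may assume that $a=1$. Then $1+(b+c)z+ez^2=(1+\zeta_1z)(1+\zeta_2z)$ with $r_i=|\zeta_i|\le1$. The expression in the lemma equals
\[
1-r_1^2r_2^2\pm\bigl((1-r_2^2)\re\zeta_1+(1-r_1^2)\re\zeta_2\bigr).
\]
This is at least $(1-r_1r_2)(1-r_1)(1-r_2)\ge0$.
\end{proof}

For $\re h>0$, write $\langle O\rangle=\tr(Oe^{-\beta H})/Z(h)$, and put
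\[
m_{n,\beta}=\langle\sigma^z_u\rangle,\qquad
\varepsilon_{n,\beta}=-\frac{\langle H\rangle}{|\Lambda|},\qquad
C=dJ+|\Gamma| .
\]
By translation invariance, $m_{n,\beta}$ does not depend on $u$. The following is the counterpart of Proposition~\ref{virial}.

\begin{Prop}\label{energy}
For $\re h>0$ we have
\[
\re m_{n,\beta}\ge0\qquad\text{and}\qquad
\re\bigl[(\varepsilon_{n,\beta}+C)\,\overline{m_{n,\beta}}\bigr]\ge0 .
\]
\end{Prop}

\begin{proof}
Write $m=m_{n,\beta}$. By Lemma~\ref{SF}, all partial traces of $e^{-\beta H}/Z(h)$ belong to $\mathcal S$.

First trace out all spins except $u$. In the notation of Lemma~\ref{two}, the resulting polynomial has $a+e=1$, $a-e=m$ and $b+c=\langle\sigma^x_u\rangle$. Hence
\begin{equation}\label{site}
\re\bigl[\langle1\pm\sigma^x_u\rangle\,\overline m\bigr]\ge0 .
\end{equation}
Adding the two inequalities gives $\re m\ge0$.

Next trace out all spins except two neighbours $u$ and $v$. Contract $z_u$ with $z_v'$, and $z_v$ with $z_u'$. The resulting polynomial in two variables has
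\[
a+e=\tfrac12\langle1+\sigma^z_u\sigma^z_v\rangle,\qquad
a-e=\tfrac12\langle\sigma^z_u+\sigma^z_v\rangle=m,\qquad
b+c=\tfrac12\langle\sigma^x_u\sigma^x_v+\sigma^y_u\sigma^y_v\rangle .
\]
If instead we contract $z_u$ with $z_v$, and $z_u'$ with $z_v'$, then $a$ and $e$ are unchanged, while $b+c=\frac12\langle\sigma^x_u\sigma^x_v-\sigma^y_u\sigma^y_v\rangle$. Lemma~\ref{two} therefore gives
\[
\re\bigl[\langle1+\sigma^z_u\sigma^z_v\pm\sigma^x_u\sigma^x_v\pm\sigma^y_u\sigma^y_v\rangle\,\overline m\bigr]\ge0
\]
for all four choices of signs. Since $|J_1|,|J_2|\le J$, a nonnegative combination of these inequalities is
\begin{equation}\label{edge}
\re\bigl[\langle J+J\sigma^z_u\sigma^z_v+J_1\sigma^x_u\sigma^x_v+J_2\sigma^y_u\sigma^y_v\rangle\,\overline m\bigr]\ge0 .
\end{equation}

Finally, $\re[h\langle\sigma^z_u\rangle\overline m]=|m|^2\re h\ge0$. Add this and $|\Gamma|$ times the appropriate case of \eqref{site} over all vertices, and add \eqref{edge} over all edges. Dividing the sum by $|\Lambda|$ gives the second assertion.
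\end{proof}

\begin{proof}[Proof of Theorem~\ref{quantum}]
For $\re h>0$ let $f_{n,\beta}(h)=(\beta|\Lambda|)^{-1}\log Z(h)$, with the branch that is real on the positive axis. Then $f_{n,\beta}'=m_{n,\beta}$.

Let $h>0$. The ground state energy per site converges as $n\to\infty$, because the interaction is bounded and has finite range. Denote its limit by $-f(h)$. Both $f_{n,\beta}(h)$ and $\varepsilon_{n,\beta}(h)$ are within $(\log2)/\beta$ of minus the ground state energy per site on $\Lambda$. So both converge to $f(h)$.

The functions $m_{n,\beta}$ have nonnegative real part, and they are bounded by $1$ on the positive axis. Thus they form a normal family. By Vitali's theorem, $f$ extends holomorphically to $\re h>0$, and $m_{n,\beta}\to f'$ locally uniformly there. Both $m_{n,\beta}$ and $f'$ are positive for large real $h$. By the minimum principle, their real parts are strictly positive throughout the half-plane.

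By Proposition~\ref{energy}, the functions $(\varepsilon_{n,\beta}+C)/m_{n,\beta}$ have nonnegative real part. On the positive axis they converge to $(f+C)/f'$. A second application of Vitali's theorem gives
\[
\re\frac{f(h)+C}{f'(h)}\ge0\qquad(\re h>0).
\]
Put $\Phi(z)=f(-iz)+C$ for $z\in\HH$. We have shown that $\im\Phi'<0$ and $\im(\Phi/\Phi')\ge0$.

Conjugating $H$ by $\prod_u\sigma^x_u$ shows that $Z$ is even. So $Z(-iz)$ is a real entire function of $z$ with only real zeros, and the measure of $-i\,m_{n,\beta}(-iz)$ is the symmetric measure $\omega_{n,\beta}$. Locally uniform convergence of functions with values in a half-plane implies vague convergence of their measures. Hence $\omega_{n,\beta}$ converges to the measure $\omega$ of $\Phi'$. This measure is symmetric, and it has no atoms by Lemma~\ref{sector}(a).

Let $x_0<x_1<-\theta_c$, so that $\omega((x_1,0))>0$. Since $\Phi$ is real on the imaginary axis, for $x<x_1$ we have
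\[
\im\Phi(x+i\eta)=\int_x^0\bigl(-\im\Phi'(y+i\eta)\bigr)\,dy
\ \ge\ \int_{x_1}^0\bigl(-\im\Phi'(y+i\eta)\bigr)\,dy .
\]
As $\eta\downarrow0$, the last integral tends to $\pi\,\omega((x_1,0))>0$. So Lemma~\ref{sector}(b) applies at $x_0$. By symmetry, $\omega$ has an $L^p$ density near every point outside $[-\theta_c,\theta_c]$. It gives no mass to this interval, because it has no atoms at $\pm\theta_c$. Hence $\omega$ is absolutely continuous.
\end{proof}

\end{document}
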